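\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\newenvironment{thm}[1]{\label{#1}{\bf Theorem.\ }\em}{}
\newenvironment{prop}[1]{\label{#1}{\bf Proposition.\ }\em}{}
\newenvironment{lem}[1]{\label{#1}{\bf Lemma.\ }\em}{}
\newenvironment{cor}[1]{\label{#1}{\bf Corollary.\ }\em}{}

\begin{document}
\setcounter{section}{-1}

\title{Annihilators of odd forms and the slice rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An odd form $f$ in a complex exterior algebra annihilates itself.
Lundqvist and Nicklasson asked whether its other annihilators of low degree
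arise from writing $f$ as a combination of a few odd forms.
We show that the answer is negative in each odd degree $d\geq 3$, and that
for cubic forms the expected relation holds up to a factor of three:
if $\Ann(f)$ and $(f)$ differ in degree $k$, then $f$ lies in an ideal generated
by $3k-2$ linear forms. We deduce an exterior analogue, with linear bounds,
of the Ananyan--Hochster criterion for regular sequences of cubics.
For $d\geq 5$ our bounds are polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}\label{defs}
Let $V$ be a complex vector space of dimension $n$ and let $E=\bigoplus_k E_k$
be its exterior algebra. A {\em form} is a homogeneous element of $E$.
Fix an odd number $d\geq 3$ and $f\in E_d$. Since $f^2=0$, we can set
$$H^k(f):=\Ann(f)_k/(f)_k,\qquad \nu(f):=\min\{k\,|\ H^k(f)\not=0\}.$$
Thus $\nu(f)$ is the first degree in which $f$ has an annihilator that is not
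a multiple of $f$. The Hilbert series of $E/(f)$ agrees with
$(1+t)^n/(1+t^d)$ in the degrees below $\nu(f)+d$.

There is an evident source of annihilators: if $f$ lies in the ideal
generated by odd forms $g_1,\ldots,g_s$, then $g_1\cdots g_s f=0$. We set
$$\sigma(f):=\min\Bigl\{\sum_{i=1}^s\deg g_i\,\Big|\ f\in (g_1,\ldots,g_s),\
g_i\text{ odd},\ \deg g_i<d\Bigr\}.$$
For $d=3$ this is the {\em slice rank} of $f$, the least number of linear forms
generating an ideal which contains $f$.
Lundqvist and Nicklasson (\cite{LN}, Questions 6.2 and 6.3) asked the following.
\begin{itemize}
\item[(Q1)] Let $g$ be a form with $gf=0$ and $\deg g<\frac{n-d}{2}$.
Are there odd forms $g_i$ such that
$f\in(g_1,\ldots,g_s)$ and $g\in (g_1\cdots g_s)$?
\item[(Q2)] Are there forms $f$ with $\sigma(f)\geq\frac{n-d}{2}$?
\end{itemize}
In each odd degree $d\geq 3$ the answer is negative for (Q1) and positive
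for (Q2), see Theorem~\ref{thmLN}. This leaves the problem behind (Q1):
to what extent does an annihilator of low degree force $f$ to decompose?

Our main result, Theorem~\ref{thmcubic}, solves this problem for cubic forms
up to a constant factor: {\em for every non-zero cubic form $f$ one has}
\begin{equation}\label{main}
\nu(f)\ \leq\ \sigma(f)\ \leq\ 3\nu(f)-2.
\end{equation}
The first inequality is attained, and the factor $3$ cannot be replaced
by a number smaller than $2$.

In a polynomial ring, forms of fixed degrees constitute a regular sequence as soon as
none of their linear combinations is a sum of few reducible forms~\cite{AH}.
Formula~(\ref{main}) leads to an exterior version of this statement
(Corollary~\ref{corAH}). If each non-trivial linear combination of cubic forms
$f_1,\ldots,f_s$ has slice rank at least $3D+9s-19$, then the Hilbert series of
$E/(f_1,\ldots,f_s)$ agrees with $(1+t)^n/(1+t^3)^s$ up to degree $D$.
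Conversely, such an agreement forces all these slice ranks to be at least $D-2$.

For $d\geq 5$ we prove only the polynomial estimate
\begin{equation}\label{mainpoly}
\nu(f)\ \leq\ \sigma(f)\ \leq\ d^d(\nu(f)+1)^{d-1}.
\end{equation}
We do not know whether a linear bound holds in this case.

\subsection{Earlier work}
The spaces $H^k(f)$ have been studied mainly for generic $f$. Their dimensions
are the subject of the conjectures in~\cite{MSS} and~\cite{LN}, and they count the
ground states of the $\mathcal{N}=2$ Sachdev--Ye--Kitaev model~\cite{FGMS}.
We do not prove these conjectures; the formulae above concern arbitrary forms.

The existence of some bound for $\sigma(f)$ in terms of $\nu(f)$ can be deduced
from a theorem of Bik, Draisma and Eggermont~\cite{BDE} on closed conditions for
tensors, and the upper bound in~(\ref{mainpoly}) is obtained by their method.
For cubic forms this method gives a quadratic bound. As far as we know,
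no linear bound was available. Our proof of~(\ref{main}) compares
the Laplacian of $f$, which is the Hamiltonian of~\cite{FGMS}, with the moment map.
It uses Derksen's $G$-stable rank and his application of the Kempf--Ness theory~\cite{Der}.

\subsection{Content of the paper}
In Section~\ref{sectnu} we list the formal properties of $\nu$ and
prove the inequality $\nu\leq\sigma$.

In Section~\ref{sectcubic} we show that the cohomology of a cubic form vanishes
below its $G$-stable rank, and deduce~(\ref{main}).

In Section~\ref{sectodd} we prove~(\ref{mainpoly}).

In Section~\ref{sectLN} we answer (Q1) and (Q2).

In Section~\ref{sectseveral} we consider ideals generated by several forms.

\subsection{Index of notation}
All vector spaces are complex and finite-dimensional, and $d\geq 3$ is odd.
When convenient, we view an element of $E_k$ as an alternating $k$-linear function on $V^*$.

\begin{center}
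\begin{tabular}{ll}
$E$, $H^k(f)$, $\nu(f)$, $\sigma(f)$\ \ \ & \ref{defs}\\
$f^*$, $f_J$ & \ref{herm}\\
$\rho_f$ & \ref{rho}\\
$\tau(f)$ & \ref{tau}\\
$\nu(W)$ & \ref{nuW}
\end{tabular}
\end{center}

\section{The invariant $\nu$}\label{sectnu}
The space $H(f):=\bigoplus_k H^k(f)$ is the cohomology of $E$ with respect to the
multiplication by $f$. In other words, it is the value on $E$ of the functor which
Duflo and Serganova~\cite{DS} attach to an odd element of square zero.
In this section we record how it changes with $f$.
We allow $f=0$; in this case $H(f)=E$ and $\nu(f)=0$.

\subsection{First properties}
\subsubsection{}
\begin{lem}{lembasic}
\begin{enumerate}
\item One has $H(f)\not=0$ and $\dim H^k(f)=\dim H^{n-k}(f)$. In particular,
$\nu(f)\leq n/2$.
\item If $V=V'\oplus V''$ and $f=f'+f''$ with $f'\in\Lambda^dV'$, $f''\in\Lambda^dV''$,
then $\nu(f)=\nu(f')+\nu(f'')$. In particular, $\nu$ does not change
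if we add new variables.
\item The set $\{f\in E_d\,|\ H^k(f)\not=0\}$ is Zariski closed and $GL(V)$-invariant.
\item For each linear map $\phi:V\to U$ one has $\nu(\phi(f))\leq\nu(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r_k$ be the rank of $f:E_k\to E_{k+d}$. Then
$$\dim H^k(f)=\tbinom{n}{k}-r_k-r_{k-d}.$$
This gives (iii). The pairing $E_k\times E_{n-k}\to E_n$ shows that $r_k=r_{n-d-k}$,
so $\dim H^k(f)=\dim H^{n-k}(f)$. For $\zeta:=e^{\pi\sqrt{-1}/d}$ one has $\zeta^d=-1$ and
$$\sum_k\zeta^k\dim H^k(f)=(1+\zeta)^n\not=0.$$
This proves (i). Assertion (ii) follows from the K\"unneth formula
$H(f)=H(f')\otimes H(f'')$.

For (iv) write $V=V'\oplus\Ker\phi$. The projection $\pi$ of $V$ onto $V'$ is a limit of
automorphisms of $V$, so $\nu(\pi(f))\leq\nu(f)$ by (iii). Since $\phi$ is injective on $V'$
and $\phi(f)=\phi(\pi(f))$, assertion (ii) gives $\nu(\phi(f))=\nu(\pi(f))$.
\end{proof}

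\subsubsection{Example}\label{exmon}
A monomial has $\nu=1$. Hence for a sum $f$ of $m$ monomials in disjoint sets
of variables one has $\nu(f)=m$.

\subsection{Adding a reducible form}
\subsubsection{}
\begin{prop}{propLip}
Let $g$ be a form of odd degree $e<d$ and let $q\in E_{d-e}$. Then
$$|\nu(f+gq)-\nu(f)|\leq e\quad\text{ for each } f\in E_d.$$
In particular, $\nu(f)\leq\sigma(f)$.
\end{prop}
\begin{proof}
The form $q$ is even, hence central. Let $C(f)$ be the cone of the multiplication by $q$:
$$C^k(f):=E_k\oplus E_{k+e},\qquad D_f(a,b):=(fa+qb,\,-fb).$$
It is a complex with a differential of degree $d$, and there is an exact sequence
\begin{equation}\label{les}
H^{k+e-d}(f)\to H^k(f)\to H^k(C(f))\to H^{k+e}(f).
\end{equation}
Set $f':=f+gq$ and $\Phi(a,b):=(a,b-ga)$. Using $g^2=0$ and $gf=-fg$ we obtain
$$D_{f'}\Phi(a,b)=(fa+qb,\ -fb+fga-gqb)=\Phi D_f(a,b).$$
Thus the complexes $C(f)$ and $C(f')$ are isomorphic.

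Take $k:=\nu(f')$. Since $k+e-d<k$, the sequence~(\ref{les}) for $f'$ gives $H^k(C(f'))\not=0$.
Then the same sequence for $f$ shows that $H^k(f)\not=0$ or $H^{k+e}(f)\not=0$.
Hence $\nu(f)\leq\nu(f')+e$. Replacing $q$ by $-q$ we can interchange $f$ and $f'$.

Finally, if $f=\sum_i g_iq_i$, where $g_i$ are odd and $\deg g_i<d$, we add the
summands one by one, starting from $\nu(0)=0$. This gives $\nu(f)\leq\sum_i\deg g_i$.
\end{proof}

\section{Cubic forms}\label{sectcubic}
In this section we prove~(\ref{main}). We first show that a non-zero class in $H^k(f)$
forces a certain Hermitian operator on $V$ to have a large eigenvalue.
This holds for all forms in the closure of the orbit of $f$,
and the Hilbert--Mumford criterion converts it into a condition on the monomials of $f$.

\subsection{The Laplacian}\label{herm}
Fix a Hermitian inner product on $V$ and an orthonormal basis $x_1,\ldots,x_n$.
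We declare the monomials $x_J$, where $J\subset\{1,\ldots,n\}$, to be an orthonormal basis of $E$.
We identify a form $f$ with the operator of left multiplication by $f$
and denote the adjoint operator by $f^*$. Then $\partial_i:=x_i^*$ is the odd
derivation with $\partial_i(x_j)=\delta_{ij}$. For $J=\{j_1<\ldots<j_r\}$ we introduce the form
$$f_J:=\partial_{j_r}\cdots\partial_{j_1}(f).$$
The following identity is a case of Wick's formula.

\subsubsection{}
\begin{lem}{lemWick}
For $f,g\in E_d$ one has $\ g^*f=\sum_J(-1)^{d-|J|}f_J\,(g_J)^*$.
\end{lem}
\begin{proof}
Both sides are linear in $f$ and antilinear in $g$. We can therefore assume that
$f=x_Cx_T$ and $g=x_Cx_S$, where the sets $C,S,T$ are pairwise disjoint and $|S|=|T|=:r$.
Set $N_i:=x_i\partial_i$ and $K:=x_Tx_S^*$. The operator $K$ is even and commutes with
$x_i,\partial_i$ for $i\in C$. Since $x_C^*x_C=\prod_{i\in C}(1-N_i)$ and
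$x_S^*x_T=(-1)^rK$, we have
$$g^*f=(-1)^rK\prod_{i\in C}(1-N_i).$$
On the right-hand side only the sets $J\subset C$ contribute. For such $J$ one has
$f_J=\varepsilon\, x_{C\setminus J}x_T$ and $g_J=\varepsilon\, x_{C\setminus J}x_S$
with the same sign $\varepsilon$, so
$$f_J(g_J)^*=K\prod_{i\in C\setminus J}N_i.$$
Now the assertion follows from the equality $d-|J|=r+|C\setminus J|$.
\end{proof}

\subsubsection{}\label{rho}
In the rest of this section $f$ is a non-zero cubic form. For $|J|=2$ the form $f_J$ is linear, so
$$R_f:=\sum_{|J|=2}f_J\,(f_J)^*$$
is a derivation of $E$ of degree zero. Its restriction to $V$ is a positive semidefinite
Hermitian operator, which we denote by $\rho_f$. Let $\End(V)$ act on $E$ by derivations. Then
\begin{equation}\label{moment}
\tr(X\rho_f)=\langle Xf,f\rangle\quad\text{ for each } X\in\End(V).
\end{equation}
Indeed, for $X=x_b\partial_a$ the left-hand side is equal to
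$$\sum_{|J|=2}\langle\partial_a f_J,\partial_b f_J\rangle
=\langle\partial_a f,\partial_b f\rangle=\langle x_b\partial_a f,f\rangle.$$
In particular, $\tr\rho_f=3\|f\|^2$.

\subsubsection{}
\begin{prop}{propBochner}
Let $\lambda_1\geq\ldots\geq\lambda_n$ be the eigenvalues of $\rho_f$.
If $H^k(f)\not=0$, then $\lambda_1+\ldots+\lambda_k\geq\|f\|^2$.
\end{prop}
\begin{proof}
For $d=3$ and $g=f$ Lemma~\ref{lemWick} reads
\begin{equation}\label{Bochner}
f^*f+ff^*=\|f\|^2\Id-R_f+\sum_{|J|=1}f_J\,(f_J)^*.
\end{equation}
The last sum is a positive semidefinite operator.
If $H^k(f)\not=0$, then $\Ann(f)_k$ contains a unit vector $a$ orthogonal to $(f)_k$.
One has $fa=f^*a=0$, so~(\ref{Bochner}) gives $\langle R_fa,a\rangle\geq\|f\|^2$.
The largest eigenvalue of the derivation $R_f$ on $E_k$ is $\lambda_1+\ldots+\lambda_k$.
\end{proof}

\subsection{The $G$-stable rank}\label{tau}
A {\em cover} of $f$ is a basis $x_1,\ldots,x_n$ of $V$ (not necessarily orthonormal)
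together with real numbers $w_1,\ldots,w_n\geq 0$ such that
$$w_i+w_j+w_l\geq 1\quad\text{ for each monomial $x_ix_jx_l$ occurring in $f$.}$$
We denote by $\tau(f)$ the infimum of $\sum_i w_i$ over all covers.
This is the $G$-stable rank of~\cite{Der} for the action of $GL(V)$ on $\Lambda^3V$.
Taking $w_i=\frac13$ we get $\tau(f)\leq n/3$.

The next two lemmas are the versions for alternating forms of results which were
obtained in~\cite{Der} for ordinary tensors. We include the proofs.

\subsubsection{}
\begin{lem}{lemround}
One has $\sigma(f)\leq 3\tau(f)-2$.
\end{lem}
\begin{proof}
Take a cover and order it so that $w_1\geq\ldots\geq w_n$. Set $s:=\sigma(f)$.
Since $f\not\in(x_1,\ldots,x_{s-1})$, the form $f$ contains a monomial $x_ix_jx_l$ with
$s\leq i<j<l$. Then $w_i\geq\frac13$, so $w_1,\ldots,w_{s-1}\geq\frac13$ and
$$w_1+\ldots+w_n\geq\frac{s-1}{3}+w_i+w_j+w_l\geq\frac{s+2}{3}.\qedhere$$
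\end{proof}

\subsubsection{}
\begin{lem}{lemKN}
Let $\theta$ be a rational number with $0<\theta<n/3$ and $\theta\leq\tau(f)$.
Then the closure of $GL(V)f$ contains a non-zero form $h$ such that all eigenvalues of
$\rho_h$ are at most $\|h\|^2/\theta$.
\end{lem}
\begin{proof}
Write $\theta=\frac{np}{3p+q}$ for positive integers $p,q$.
Let $SL(V)$ act on $\End(V)$ by left multiplication, and consider the vector
$$T:=f^{\otimes p}\otimes\Id^{\otimes q}\ \in\ (E_3)^{\otimes p}\otimes\End(V)^{\otimes q}.$$

Assume that $0$ lies in the closure of $SL(V)T$. By the Hilbert--Mumford criterion~\cite{GIT},
there is a one-parameter subgroup $\gamma$ of $SL(V)$ such that $\gamma(z)T\to 0$ as $z\to 0$.
Choose a basis with $\gamma(z)x_i=z^{u_i}x_i$. One has $\sum_i u_i=0$ and $u:=\min_i u_i<0$.
Let $\mu$ be the minimum of $u_i+u_j+u_l$ over the monomials of $f$.
The lowest power of $z$ in $\gamma(z)T$ is $p\mu+qu$. This number is positive, so
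$$\mu-3u>-\frac{3p+q}{p}\,u>0.$$
The numbers $w_i:=(u_i-u)/(\mu-3u)$ form a cover of $f$, and
$$\sum_i w_i=\frac{-nu}{\mu-3u}<\theta.$$
This contradicts the inequality $\theta\leq\tau(f)$.

Hence the norm has a positive minimum on the closure of $SL(V)T$
(on $\End(V)$ we use the norm $\|A\|^2=\tr AA^*$). Normalizing the two factors in a minimizing
sequence and passing to a subsequence, we see that the minimum is attained at a vector
$h^{\otimes p}\otimes A^{\otimes q}$, where $A\not=0$ and $h\not=0$ lies in the closure of $GL(V)f$.
As in~\cite{KN}, we differentiate the norm of this vector along $\exp(tX)$,
where $X$ is a traceless Hermitian operator. By~(\ref{moment}), we get $\tr(XB)=0$ for
$$B:=p\,\frac{\rho_h}{\|h\|^2}+q\,\frac{AA^*}{\|A\|^2}.$$
Thus $B$ is a scalar operator. Since $\tr B=3p+q$, we have $B=\frac{p}{\theta}\Id$.
The operator $AA^*$ is positive semidefinite, and the assertion follows.
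\end{proof}

\subsection{}
\begin{thm}{thmcubic}
For each non-zero cubic form $f$ one has
$$\tau(f)\ \leq\ \nu(f)\ \leq\ \sigma(f)\ \leq\ 3\tau(f)-2.$$
In particular, if $\Ann(f)_k\not=(f)_k$, then $f$ lies in an ideal generated
by at most $3k-2$ linear forms.
\end{thm}
\begin{proof}
In view of Proposition~\ref{propLip} and Lemma~\ref{lemround}, only the first inequality
requires a proof. Set $k:=\nu(f)$ and assume that $k<\tau(f)$. Choose a rational number
$\theta$ with $k<\theta<\tau(f)$; then $0<\theta<n/3$. Take $h$ as in Lemma~\ref{lemKN}.
By Lemma~\ref{lembasic} (iii), $H^k(h)\not=0$. Now Proposition~\ref{propBochner} gives
$$\|h\|^2\leq k\,\|h\|^2/\theta<\|h\|^2,$$
a contradiction.
\end{proof}

\subsubsection{Remark}
Assume that $f$ is fixed by a group of unitary operators which acts irreducibly on $V$;
an example is the $SU(2)$-invariant cubic form of~\cite{BLM}.
By Schur's Lemma, $\rho_f=\frac{3}{n}\|f\|^2\Id$. Combining Proposition~\ref{propBochner} with
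Lemma~\ref{lembasic} (i), we conclude that $H^k(f)=0$ unless $n/3\leq k\leq 2n/3$.
The sum of $n/3$ monomials in disjoint sets of variables also has a scalar $\rho_f$.
For this form $\nu=\sigma=n/3$, see~\ref{exmon}.

\section{Forms of arbitrary odd degree}\label{sectodd}
For $d\geq 5$ the Laplacian contains further negative terms, starting from the sum over
$|J|=d-3$ in Lemma~\ref{lemWick}. This is to be expected: for generic $g\in E_3$, $q\in E_{d-3}$
the product $gq$ has $\nu\leq 3$, although it does not lie in an ideal generated by few linear forms.
In this section we use instead the differentiation argument of~\cite{BDE}.

\subsection{}
\begin{thm}{thmodd}
For each $f\in E_d$ one has $\nu(f)\leq\sigma(f)\leq d^d(\nu(f)+1)^{d-1}$.
\end{thm}
\begin{proof}
The first inequality is a part of Proposition~\ref{propLip}.
Set $k:=\nu(f)$, $m:=d(k+1)$ and $U:=\CC^m$. By Lemma~\ref{lembasic} (iii) and~\ref{exmon},
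the forms with $\nu\leq k$ constitute a proper closed subset of $\Lambda^dU$.
By Lemma~\ref{lembasic} (iv), this subset contains $\phi(f)$ for each linear map $\phi:V\to U$.
Let $P$ be a non-zero polynomial of the least degree which vanishes on all these forms $\phi(f)$.

A map $\phi$ is given by vectors $v_1,\ldots,v_m\in V^*$, and the coordinates of $\phi(f)$ are
$$c_T=f(v_{t_1},\ldots,v_{t_d}),\qquad T=\{t_1<\ldots<t_d\}\subset\{1,\ldots,m\}.$$
The polynomial $P$ is not constant. After renumbering we can assume that
$P':=\partial P/\partial c_S$ is non-zero for $S:=\{1,\ldots,d\}$.
Since $\deg P'<\deg P$, we can fix $v_1,\ldots,v_m$ such that $P'(\phi(f))\not=0$.
For $I\subset\{1,\ldots,m\}$ we denote by $g_I$ the form of degree $d-|I|$
obtained by substituting the vectors $v_i$, $i\in I$, into $f$.

Take arbitrary $y_1,\ldots,y_d\in V^*$ and replace $v_i$ by $v_i+z_iy_i$ for $i\in S$,
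where $z_1,\ldots,z_d$ are indeterminates. Then $c_T$ is replaced by
$$\sum_{J\subset T\cap S}\pm\, g_{T\setminus J}(y_J)\prod_{j\in J}z_j,$$
where $y_J:=(y_j)_{j\in J}$, and the value of $P$ remains zero.
Consider the coefficient of $z_1\cdots z_d$ in this value. It is the sum of
$P'(\phi(f))\,f(y_1,\ldots,y_d)$ and of a linear combination of products
$$g_{I_1}(y_{J_1})\cdots g_{I_r}(y_{J_r}),$$
where $r\geq 2$, the non-empty sets $J_1,\ldots,J_r$ form a partition of $S$, and $|I_a|=d-|J_a|$.
The coefficients of this combination do not depend on $y_1,\ldots,y_d$.
Alternating over $y_1,\ldots,y_d$, we express $f$ as a linear combination
of products $g_{I_1}\cdots g_{I_r}$ of at least two forms of positive degree.

Since $d$ is odd, each of these products has a factor of odd degree less than $d$.
Hence $f$ lies in the ideal generated by the forms $g_I$ with $|I|$ even and $2\leq|I|\leq d-1$. This gives
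$$\sigma(f)\leq\sum_{i=2,4,\ldots,d-1}(d-i)\binom{m}{i}
\leq d\,m^{d-1}\sum_{i=2,4,\ldots}\frac{1}{i!}\leq d\,m^{d-1},$$
as required.
\end{proof}

\section{The questions of Lundqvist and Nicklasson}\label{sectLN}
In this section we show that $\sigma$ can be almost twice as large as $\nu$, and answer (Q1) and (Q2).
Note that $\sigma$, like $\nu$, does not change if we add new variables, since
these variables can be set to zero in any expression $f=\sum_i g_iq_i$.

\subsection{Generic forms}
\subsubsection{}
\begin{lem}{lemgen}
\begin{enumerate}
\item Fix $d$ and $0<\varepsilon<1$. If $n$ is large enough, then
a generic $f\in E_d$ satisfies $\sigma(f)>(1-\varepsilon)n$.
\item For $n\geq 9$ the cubic forms with $\sigma(f)\leq n-\lceil 3\sqrt{n}\,\rceil$
lie in a closed cone of codimension at least $n$ in $E_3$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that $\sigma(f)\leq(1-\varepsilon)n$. Then there is a subspace $U\subset V$ of codimension
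$t\geq\varepsilon n$ such that the image of $f$ in $\Lambda^d(V/U)$ is a sum of at most $n$ products $gq$
with $2\leq\deg g,\deg q\leq d-2$. For a fixed $U$ these sums depend on at most $2n^{d-1}$ parameters,
and $U$ depends on $t(n-t)\leq n^2$ parameters. Hence the forms in question lie in
a finite union of sets of codimension at least
$$\binom{\lceil\varepsilon n\rceil}{d}-2n^{d-1}-n^2,$$
which is positive for large $n$. This proves (i).

For $d=3$ there are no such products. The same count shows that the condition $\sigma(f)\leq n-t$
has codimension at least
$$\binom{t}{3}-t(n-t)=t\Bigl(\frac{(t+1)(t+2)}{6}-n\Bigr).$$
For $t=\lceil 3\sqrt n\,\rceil$ this is at least $tn/2\geq n$.
\end{proof}

\subsubsection{Remark}
Since $\nu(f)\leq n/2$, Lemma~\ref{lemgen} (i) shows that the factor $3$ in~(\ref{main})
cannot be replaced by a number smaller than $2$.

\subsection{}
\begin{thm}{thmLN}
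Fix an odd number $d\geq 3$ and let $n$ be large enough.
\begin{enumerate}
\item A generic form $f\in E_d$ satisfies $\sigma(f)\geq\frac{n-d}{2}$.
\item There exists $f\in E_d$ with $\nu(f)<\frac{n-d}{2}$ and the following property.
For each form $g\in\Ann(f)\setminus(f)$ of degree $\nu(f)$ there are no odd forms $g_1,\ldots,g_s$ such that
$f\in(g_1,\ldots,g_s)$ and $g\in(g_1\cdots g_s)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assertion (i) follows from Lemma~\ref{lemgen} (i). By the same lemma, for some $m$
there is a form $f$ of degree $d$ in $m$ variables with $\sigma(f)>m/2\geq\nu(f)$.
We view $f$ as a form in $n>m+d$ variables; then $\nu(f)<\frac{n-d}{2}$.

Let $g$ be as in (ii) and assume that the forms $g_i$ exist. Since $g\not=0$, we have
$\sum_i\deg g_i\leq\nu(f)$. Write $f=\sum_i g_iq_i$, where $q_i\in E_{d-\deg g_i}$.
If some $q_i$, say $q_1$, is a non-zero constant, then
$$fg_2\cdots g_s=q_1\,g_1g_2\cdots g_s,$$
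so $g\in(f)$, a contradiction. Therefore only the forms $g_i$ of degree less than $d$
contribute to $f$. This gives $\sigma(f)\leq\nu(f)$, contrary to the choice of $f$.
\end{proof}

\subsection{Example}
Here is an explicit cubic counterexample to (Q1) for $n=9$. Take the variables
$x_1,\ldots,x_4,y_1,\ldots,y_5$ and set $\Omega:=x_1x_2+x_3x_4$. Let $\omega_1,\ldots,\omega_5$
be a basis of the space of quadratic forms $\omega$ in $x_1,\ldots,x_4$ satisfying $\omega\Omega=0$. For
$$f:=\omega_1y_1+\ldots+\omega_5y_5$$
one has $\Omega f=0$, so $\nu(f)\leq 2<\frac{n-3}{2}$. Let us check that $\sigma(f)\geq 3$.

Otherwise $f$ vanishes on a $7$-dimensional subspace $L$ of $V^*=X\oplus Y$, where
$X$ is dual to the variables $x_i$ and $Y$ is dual to the variables $y_i$.
Let $L'$ be the projection of $L$ to $X$. Contracting $f$ with $L\cap Y$ we obtain a subspace of dimension
$7-\dim L'$ in the span of the $\omega_i$, and all its elements vanish on $L'$.
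For $\dim L'=3$ (resp., $4$) the quadratic forms on $X$ vanishing on $L'$ constitute a space
of dimension $3$ (resp., $0$), which is too small.
Thus $L'$ is the common kernel of two independent linear forms $\ell,\ell'$ on $X$, and $\omega_i\ell\ell'=0$
for all $i$. Then $\ell\ell'$ is proportional to $\Omega$, which is impossible since $\Omega^2\not=0$.

\section{Several forms}\label{sectseveral}
A module over an exterior algebra is free if and only if each non-zero linear form
acts on it without cohomology, see~\cite{AAH}, \cite{DS}.
In this section we use the construction of~\cite{BGG} to obtain a version of this fact
in a range of degrees, and combine it with Theorem~\ref{thmcubic}.

\subsection{Notation}\label{nuW}
Let $W\subset E_d$ be a subspace of dimension $s\geq 1$. We set
$$\nu(W):=\min\{\nu(f)\,|\ f\in W\setminus\{0\}\}.$$
The elements of $W$ anticommute, so $E$ is a graded module over the exterior algebra $A:=\Lambda W$,
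in which $W$ has degree $d$. Choose a graded complement $F$ to the ideal $(W)$ in $E$.
The multiplication map
$$\psi:A\otimes F\to E$$
is a surjective homomorphism of $A$-modules. We say that $W$ is {\em regular up to degree $D$} if
$\psi$ is bijective in all degrees $\leq D$. Equivalently, the Hilbert series of $E/(W)$ agrees with
$(1+t)^n/(1+t^d)^s$ up to degree $D$.

\subsubsection{}
\begin{prop}{propreg}
\begin{enumerate}
\item If $\nu(W)>D+d(s-2)$, then $W$ is regular up to degree $D$.
\item If $W$ is regular up to degree $D$, then $\nu(W)>D-d$.
\end{enumerate}
\end{prop}
\begin{proof}
A non-zero $f\in W$ has no cohomology on the free module $A\otimes F$. This gives (ii).

For (i) recall that the space of minimal generators of $\Ker\psi$ is $\Tor_1^A(E,\CC)$.
Thus it is enough to show that this space vanishes in each degree $D$ satisfying $\nu(W)>D+d(s-2)$.
The groups $\Tor^A_i(E,\CC)$ are computed by the Cartan complex with the terms $E\otimes(S^iW^*)^*$.
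Its differential is given by the canonical element of $W\otimes W^*$.
For $s=1$ the component in question is $H^{D-d}(f)$, where $W=\CC f$, and it is zero.

Assume that $s\geq 2$. On the space $\PP$ of lines in $W$ consider the bounded complex
of vector bundles
$$\cL^j:=E_{D+dj}\otimes\cO(j-s),\qquad j\in\mathbb{Z},$$
with the differential given by the same canonical element. The fibre of $\cL$ at the point $\CC f$
has the cohomology $H^{D+dj}(f)$ at the $j$th place, and this is zero for $j\leq s-2$.
Hence $\cL$ is exact at these places, and its hypercohomology vanishes in the degrees $\leq s-2$.

Consider the spectral sequence with the first page $H^i(\PP,\cL^j)$. Its terms can be non-zero only for
$$i=s-1,\ j\leq 0\qquad\text{ or }\qquad i=0,\ j\geq s.$$
By Serre duality, the row $i=s-1$ is the degree $D$ component of the Cartan complex.
Therefore the term of the second page at $(j,i)=(-1,s-1)$ is $\Tor_1^A(E,\CC)_D$.
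No later differential enters this term. The only one which could leave it has the target $(j,i)=(s-1,0)$,
and this target is zero. Thus $\Tor_1^A(E,\CC)_D$ is a subquotient of the hypercohomology
in degree $s-2$, so it vanishes.
\end{proof}

\subsection{Cubic ideals}
\subsubsection{}
\begin{cor}{corAH}
Let $W\subset E_3$ be a subspace of dimension $s\geq 1$ and let $r$ be the least
slice rank of a non-zero element of $W$.
\begin{enumerate}
\item If $r\geq 3D+9s-19$, then $W$ is regular up to degree $D$.
\item If $W$ is regular up to degree $D$, then $r\geq D-2$.
\end{enumerate}
\end{cor}
\begin{proof}
By~(\ref{main}), one has $\frac{r+2}{3}\leq\nu(W)\leq r$. It remains to apply Proposition~\ref{propreg}.
\end{proof}

\subsubsection{}
\begin{cor}{corgeneric}
Let $n\geq 9$ and $1\leq s\leq n$. For generic cubic forms $f_1,\ldots,f_s$ the Hilbert series of
$E/(f_1,\ldots,f_s)$ agrees with $(1+t)^n/(1+t^3)^s$ in all degrees
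$$D\leq\frac n3-\sqrt n-3s+6.$$
\end{cor}
\begin{proof}
A generic subspace of dimension $s\leq n$ meets the cone of Lemma~\ref{lemgen} (ii) only at zero.
For such a subspace $r>n-3\sqrt n$, and Corollary~\ref{corAH} (i) applies.
\end{proof}

\subsection{Questions}
\subsubsection{Question}
What is the supremum of $\sigma(f)/\nu(f)$ over all non-zero cubic forms?
We have shown that it lies between $2$ and $3$.

\subsubsection{Question}
Let $d\geq 5$ be odd. Is there a constant $C_d$ such that $\sigma(f)\leq C_d\,\nu(f)$
for all forms of degree $d$? By Proposition~\ref{propreg}, a positive answer would extend
Corollary~\ref{corAH}, with other constants, to the forms of degree $d$.

\begin{thebibliography}{FGMS}

\bibitem[AH]{AH} T.~Ananyan, M.~Hochster,
{\em Small subalgebras of polynomial rings and Stillman's conjecture},
J. Amer. Math. Soc. {\bf 33} (2020), 291--309.

\bibitem[AAH]{AAH} A.~Aramova, L.~Avramov, J.~Herzog,
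{\em Resolutions of monomial ideals and cohomology over exterior algebras},
Trans. Amer. Math. Soc. {\bf 352} (2000), 579--594.

\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand,
{\em Algebraic bundles over $\mathbb{P}^n$ and problems of linear algebra},
Funct. Anal. Appl. {\bf 12} (1978), 212--214.

\bibitem[BLM]{BLM} A.~Biggs, L.~L.~Lin, J.~Maldacena,
{\em A melonic quantum mechanical model without disorder}, arXiv:2601.08908.

\bibitem[BDE]{BDE} A.~Bik, J.~Draisma, R.~H.~Eggermont,
{\em Polynomials and tensors of bounded strength},
Commun. Contemp. Math. {\bf 21} (2019), 1850062.

\bibitem[D]{Der} H.~Derksen,
{\em The $G$-stable rank for tensors and the cap set problem},
Algebra Number Theory {\bf 16} (2022), 1071--1097.

\bibitem[DS]{DS} M.~Duflo, V.~Serganova,
{\em On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[FGMS]{FGMS} W.~Fu, D.~Gaiotto, J.~Maldacena, S.~Sachdev,
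{\em Supersymmetric Sachdev--Ye--Kitaev models},
Phys. Rev. D {\bf 95} (2017), 026009.

\bibitem[KN]{KN} G.~Kempf, L.~Ness,
{\em The length of vectors in representation spaces},
in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. {\bf 732},
Springer, 1979, 233--243.

\bibitem[LN]{LN} S.~Lundqvist, L.~Nicklasson,
{\em On generic principal ideals in the exterior algebra},
J. Pure Appl. Algebra {\bf 223} (2019), 2615--2634; arXiv:1803.03563.

\bibitem[MS]{MSS} G.~Moreno-Soc\'{\i}as, J.~Snellman,
{\em Some conjectures about the Hilbert series of generic ideals in the exterior algebra},
Homology Homotopy Appl. {\bf 4} (2002), no.~2, 409--426.

\bibitem[MFK]{GIT} D.~Mumford, J.~Fogarty, F.~Kirwan,
{\em Geometric invariant theory}, 3rd ed., Springer, 1994.

\end{thebibliography}
\end{document}
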